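\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\conc}{d_{\mathrm{conc}}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

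\title[Topological types of $\X$ and $\Pi$]{Topological types of the space of metric measure spaces and of its scale-change bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space $\X$ of metric measure spaces is homeomorphic to $l^2$ in the box topology and to the countable power of the space of finitely supported sequences in the concentration topology, and that its pyramidal compactification is a Hilbert cube. We then identify the total spaces, and the local types of the bases, of the three nontrivial principal $\R_+$-bundles found by Kazukawa, Nakajima and Shioya. The base is contractible for the box and concentration topologies. For pyramids it is weakly contractible, but neither Hausdorff nor contractible.
\end{abstract}

\maketitle

\section{Introduction}

The set $\X$ of isomorphism classes of metric measure spaces carries two basic topologies, the box topology and the concentration topology, and the latter has a natural compactification $\Pi$, the space of pyramids \cite{G,S}. The multiplicative group $\R_+$ acts on these spaces by scaling the metric. Write $*$ for the one-point space and $\Fix(\Pi)$ for the fixed-point set in $\Pi$, and put
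\[
\X_*:=\X\setminus\{*\},\qquad \Sigma:=\X_*/\R_+,\qquad \Pi_*:=\Pi\setminus\Fix(\Pi).
\]

Kazukawa, Nakajima and Shioya \cite[Theorems 1.2 and 1.3]{KNS} proved that $\X_*\to\Sigma$, in either topology, and $\Pi_*\to\Pi_*/\R_+$ are nontrivial, locally trivial principal $\R_+$-bundles. In \cite{KNS0} they showed that $\X$ and $\Pi$ are contractible and locally path connected, and that the concentration topology is not Baire. These results do not determine the spaces involved, and \cite[Questions 5.1--5.4]{KNS} asks the following.
\begin{itemize}
\item Is $\X$ with the box topology homeomorphic to $l^2$?
\item Are the total spaces and the bases contractible? Are the total spaces and $\Pi$ locally contractible?
\end{itemize}
Recently Ishiki \cite{I} solved the analogue of the first problem for compact metric spaces: the Gromov--Hausdorff space is homeomorphic to $l^2$.

We answer all of these questions. Let $Q:=[0,1]^{\N}$, let $\sigma\subset l^2$ be the subspace of finitely supported sequences, and let $\sigma^\omega$ be its countable power.

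\begin{thm}\label{thm:X}
Both $\X$ and $\X_*$ are homeomorphic to $l^2$ in the box topology, and to $\sigma^\omega$ in the concentration topology.
\end{thm}

\begin{thm}\label{thm:Pi}
The pair $(\Pi,\Fix(\Pi))$ is homeomorphic to $(Q\times[0,1],Q\times\{1\})$. In particular, $\Pi$ is a Hilbert cube and $\Pi_*$ is homeomorphic to $Q\times[0,1)$.
\end{thm}

Thus all three total spaces are contractible and locally contractible. The bases behave differently from each other.

\begin{thm}\label{thm:Sigma}
For the box {\rm(}resp.\ concentration{\rm)} topology, $\Sigma$ is a contractible Hausdorff space. It is the union of an increasing sequence of open sets, each homeomorphic to $l^2$ {\rm(}resp.\ $\sigma^\omega${\rm)}, over each of which the bundle is trivial.
\end{thm}

So the bundle of \cite{KNS} is nontrivial although its fiber, its total space and its base are all contractible.

\begin{thm}\label{thm:base}
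The space $\Pi_*/\R_+$ is locally homeomorphic to $Q$ and weakly contractible. It is neither Hausdorff nor contractible.
\end{thm}

The main step is the following.

\begin{thm}\label{thm:AR}
The spaces $(\X,\square)$, $(\X,\conc)$ and $\Pi$ are absolute retracts.
\end{thm}

We outline the proofs. The overall scheme for Theorem \ref{thm:AR} is the one used by Ishiki \cite{I}: factor approximations of the identity through an orbit space of a product of orthogonal groups, and apply the theorems of Antonyan and Hanner. His coordinates come from the distance kernel, which is not continuous under concentration and is not available for a pyramid. We instead minimize an energy to select a canonical probability measure on the set of $1$-Lipschitz maps into a cube. This measure depends continuously on the associated pyramid, and we cut it into pieces using its second moment operator.

An mm-space is recovered from the barycenters of the pieces. For pyramids the barycenters lose too much, and we take infinitely many conditionally independent samples instead. The difficulty is to show that these samples create almost no new observables. For this we find pieces of small covariance, by the argument of the spectral regularity lemma (see \cite{Sz}), and prove a martingale estimate that does not depend on the number of samples.

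Section 2 collects known results. Section 3 constructs the canonical measures, and Section 4 proves Theorem \ref{thm:AR}. Theorems \ref{thm:X} and \ref{thm:Pi} are proved in Section 5, and Theorems \ref{thm:Sigma} and \ref{thm:base} in Section 6. Section 7 lists what remains open.

\section{Preliminaries}

\subsection{Metric measure spaces and pyramids}

Our general reference is \cite{S}. An \emph{mm-space} is a complete separable metric space $X$ with a Borel probability measure $\mu_X$ of full support. When a space is given by a pseudo-metric, we pass to the completed metric quotient and to the support. We write $Y\prec X$ if some $1$-Lipschitz map $X\to Y$ pushes $\mu_X$ to $\mu_Y$. Products carry the sup metric and the product measure. Let $\D$ be the space of two points at distance $2$ with equal masses.

The box distance $\square(X,Y)$ is the infimum of those $\ep$ for which some coupling of $\mu_X$ and $\mu_Y$ has a set of measure $\ge1-\ep$ on which $d_X$ and $d_Y$ differ by at most $\ep$ \cite{N}. It is complete and separable. The observable distance $\conc(X,Y)\le\square(X,Y)$ is the infimum, over measure-preserving maps from $[0,1)$ to $X$ and $Y$, of the Hausdorff distance in the Ky Fan metric between the pulled-back sets of $1$-Lipschitz functions. It induces the concentration topology. In both topologies, $(t,X)\mapsto tX$ is continuous on $[0,\infty)\times\X$, where $0X=*$, and $(X,Y)\mapsto X\times Y$ is continuous \cite{K}.

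A \emph{pyramid} is a nonempty, $\square$-closed, directed and downward closed subset of $(\X,\prec)$. An example is $\cP_X:=\{Y\mid Y\prec X\}$. Put $C_N:=[-N,N]^N$ with the sup norm, and let $\pr_N\colon\R^N\to C_N$ be the coordinatewise truncation. Let $K_N(X)$ be the set of $1$-Lipschitz maps $X\to C_N$. It is compact in $L^2$, and on it $L^2$-convergence agrees with pointwise convergence. Define
\[
\cM_N(X):=\{F_*\mu_X\mid F\in K_N(X)\},\qquad \cM_N(\cP):=\bigcup_{X\in\cP}\cM_N(X).
\]
These sets are compact for the Prokhorov metric $d_{\mathrm P}$. We use the following facts.

\begin{enumerate}
\item[(F1)] The weak topology of $\Pi$ is compact and is induced by the metric $\rho(\cP,\cP'):=\sum_N\frac{1}{2^{N+1}N}d_{\mathrm H}(\cM_N(\cP),\cM_N(\cP'))$. The map $X\mapsto\cP_X$ embeds $(\X,\conc)$ densely in $\Pi$, and we identify $X$ with $\cP_X$. If $\cP_k\to\cP$, then $\cP$ consists exactly of the $\square$-limits of sequences $Y_k\in\cP_k$. In particular, inclusions pass to limits. See \cite[Chapter 6]{S} and \cite[Theorem 3.7]{OS}.
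\item[(F2)] A directed family $\mathcal D\subset\X$ \emph{generates} a pyramid, the $\square$-closure of $\bigcup_{X\in\mathcal D}\cP_X$ \cite{EKM}. It is the weak limit of an increasing sequence in $\mathcal D$, so its $\cM_N$ is the closure of $\bigcup_{X\in\mathcal D}\cM_N(X)$.
\item[(F3)] A subset of $\X$ is $\square$-precompact if and only if for each $\ep>0$ there is $\Delta$ such that every member has a subset of cardinality and diameter $\le\Delta$ whose $\ep$-neighborhood has measure $\ge1-\ep$ \cite[Lemma 4.28]{S}. This condition is inherited by dominated spaces. A pyramid is of the form $\cP_X$ if and only if it is $\square$-precompact \cite{KY}.
\end{enumerate}

We also put
\[
e(X):=\iint\exp(-d_X)\,d\mu_X\,d\mu_X,\qquad e(\cP):=\inf_{X\in\cP}e(X).
\]
The function $e$ is $\square$-continuous, and $Y\prec X$ implies $e(Y)\ge e(X)$. By (F1), it is upper semicontinuous in the concentration topology. The Gaussian Poincar\'e inequality and the Efron--Stein inequality are found in \cite[Chapter 3]{BLM}.

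\subsection{Absolute retracts}

In this subsection all spaces are separable and metrizable. AR and ANR stand for absolute retract and absolute neighborhood retract. Approximation of maps is understood with respect to arbitrary open covers of the target. A closed subset $Z$ of an ANR $E$ is a \emph{$Z$-set} if every map $Q\to E$ can be approximated by maps that miss $Z$. A \emph{$Z$-embedding} is an embedding onto a $Z$-set.

\begin{thm}\label{thm:char}
Let $E$ be an ANR.
\begin{enumerate}
\item {\rm(\cite{T1})} If $E$ is locally compact and any two maps $Q\to E$ can be approximated by maps with disjoint images, then $E$ is locally homeomorphic to $Q$. If $E$ is moreover a compact AR, it is homeomorphic to $Q$.
\item {\rm(\cite{T2})} If $E$ is a completely metrizable AR and every map $\N\times Q\to E$ can be approximated by closed embeddings, then $E$ is homeomorphic to $l^2$.
\item {\rm(\cite{BM})} Suppose that $E$ is an AR, an absolute $F_{\sigma\delta}$, and a countable union of $Z$-sets. Suppose also that, for each open $U\subset E$, every map from an absolute $F_{\sigma\delta}$ to $U$ can be approximated by $Z$-embeddings into $U$. Then $E$ is homeomorphic to $\sigma^\omega$.
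\end{enumerate}
\end{thm}

Item (3) combines three results of \cite{BM}. The last hypothesis, applied to $\N\times Q$, gives the strong discrete approximation property, so all $Z$-sets are strong $Z$-sets (Proposition 1.7 there). Then $E$ is strongly $F_{\sigma\delta}$-universal (Proposition 2.2 there), and the characterization of $\sigma^\omega$ in Sections 5--6 there applies.

\begin{lem}\label{lem:orbit}
If a compact metrizable group $G$ acts continuously on a nonempty compact metrizable space $\Lambda$, then the orbit space $\Prob(\Lambda)/G$ of the space of probability measures is an AR.
\end{lem}

\begin{proof}
An equivariant map from a closed invariant subset of a metrizable $G$-space to $\Prob(\Lambda)$ has a continuous extension $f$ by Dugundji's theorem. Then $z\mapsto\int_G g^{-1}f(gz)\,dg$ is an equivariant extension. Hence $\Prob(\Lambda)$ is a $G$-AR. By Antonyan's theorem \cite[Theorem 8]{A}, the orbit space of a $G$-AR is an AR.
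\end{proof}

\begin{lem}\label{lem:Hanner}
Let $\cY$ be an AR, and let $\alpha\colon E\to\cY$ and $\beta\colon\cY\times[1,\infty)\to E$ be continuous. If $h(x,s):=\beta(\alpha(x),s)$ extends continuously to $E\times[1,\infty]$ by $h(x,\infty):=x$, then $E$ is an AR.
\end{lem}

\begin{proof}
Given an open cover of $E$, a partition of unity yields a continuous $s\colon E\to[1,\infty)$ such that each set $h(\{x\}\times[s(x),\infty])$ lies in a member of the cover. So the identity is homotopic, with tracks refining the cover, to a map that factors through the AR $\cY\times[1,\infty)$. By Hanner's domination theorem \cite{H}, $E$ is an ANR. It is also contractible, hence an AR.
\end{proof}

\section{Canonical random observables}

The purpose of this section is to construct a compact AR $\cY$ and a continuous map $\alpha\colon\Pi\to\cY$.

\subsection{An energy minimizer}

Fix $N\ge1$. The objects below depend on $N$, which we often omit.

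Divide $C_N$ into closed cubes of side $1/N$, called \emph{cells}. Number them by $a\in S=\{1,\dots,|S|\}$ so that consecutive cells intersect, and fix a Borel rule assigning to each point a cell that contains it. For $v\in C_N$, let $\Phi(v)\in\R^S$ be the distribution of the cell of $\pr_N(v+g/N)$, where $g$ is a standard Gaussian vector. The map $\Phi$ is Lipschitz, and its entries are bounded below by some $\gamma_N>0$.

For a measurable map $F$ from a probability space $(\Omega,\mu)$ to $C_N$, put
\[
\hat F:=(F,\Phi\circ F)\in H:=L^2(\Omega;\R^N\times\R^S),\qquad \ell(F):=\int\Phi\circ F\,d\mu .
\]
We have $|\hat F|\le b:=N^{3/2}+1$ everywhere. Since $\E\|g/N\|_\infty^2\le1/N$, there are numbers $\ep_N\to0$ with the following property.
\begin{equation}\label{eq:cell}
\parbox{0.82\textwidth}{If a random vector $z$ lies in a random cell whose distribution is within $2/N$ of $\ell(F)$ in $l^1$, then $d_{\mathrm P}(\mathrm{law}(z),F_*\mu)\le\ep_N$.}
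\end{equation}

Take a continuous partition of unity $\zeta_1,\dots,\zeta_L$ on the simplex of probability vectors in $\R^S$, with supports of $l^1$-diameter $\le1/N$. Put $\eta=\eta_N:=1/(2L)$ and
\[
\Theta(F):=\Bigl(\bigl(\zeta_j(\ell(F))\bigr)_{j=1}^L,\ \bigl(\sqrt{\eta e^{-b^2}/r!}\;\hat F^{\otimes r}\bigr)_{r\ge0}\Bigr)\in\R^L\oplus\bigoplus_{r\ge0}H^{\otimes r}.
\]
Then
\begin{equation}\label{eq:kernel}
\langle\Theta(F),\Theta(F')\rangle=\sum_j\zeta_j(\ell(F))\zeta_j(\ell(F'))+\eta\,e^{\langle\hat F,\hat F'\rangle-b^2}.
\end{equation}
Thus $\|\Theta\|^2\le2$, and $\Theta$ is uniformly continuous for the $L^2$-distance, with a modulus independent of $\Omega$.

Let $X$ be an mm-space. The set $\{\int\Theta\,dm\mid m\in\Prob(K_N(X))\}$ is compact and convex, so it has a unique element $\theta_X$ of least norm. Every element $\theta$ of this set satisfies
\begin{equation}\label{eq:min}
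\langle\theta,\theta_X\rangle\ge\|\theta_X\|^2,\qquad \|\theta-\theta_X\|^2\le\|\theta\|^2-\|\theta_X\|^2.
\end{equation}
The vector $\int\Theta\,dm$ records all moments $\int\hat F^{\otimes r}dm$, and these determine $m$ by the Stone--Weierstrass theorem. Hence there is a unique $m=m_{X,N}$ with $\int\Theta\,dm=\theta_X$. For $F_0\in K_N(X)$, put
\[
A(F_0):=\{F\in K_N(X)\mid \|\ell(F)-\ell(F_0)\|_1\le1/N\}.
\]

\begin{lem}\label{lem:cover}
For every $F_0\in K_N(X)$, we have $m(A(F_0))\ge\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, \eqref{eq:min} and the Cauchy--Schwarz inequality,
\[
m(A(F_0))+\eta\ge\langle\Theta(F_0),\theta_X\rangle\ge\|\theta_X\|^2\ge\sum_j\Bigl(\int\zeta_j\circ\ell\,dm\Bigr)^2\ge\frac1L=2\eta.\qedhere
\]
\end{proof}

Given a coupling $\Omega$ of two mm-spaces, we regard the Hilbert spaces over both of them as subspaces of those over $\Omega$.

\begin{lem}\label{lem:stable}
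If $\rho(X_k,X'_k)\to0$, then there are couplings $\Omega_k$ of $X_k$ and $X_k'$ over which $\|\theta_{X_k}-\theta_{X'_k}\|\to0$ for every $N$.
\end{lem}

\begin{proof}
By a diagonal argument, it suffices to treat finitely many $N$ and a given accuracy. Fix $p\in\N$. Sampling independently from $m_{X_k,N}$, we find $F_1,\dots,F_p\in K_N(X_k)$ such that $\frac1p\sum_j\Theta(F_j)$ is within $\sqrt{2/p}$ of $\theta_{X_k}$.

These maps, for all the $N$ considered, form one element of $K_{N'}(X_k)$, with $N'$ independent of $k$. By (F1), some element of $K_{N'}(X'_k)$ has a law at Prokhorov distance $o(1)$ from its law. Strassen's theorem gives a coupling of $X_k$ and $X'_k$ on which the two maps are $o(1)$-close in probability. Truncating components, we obtain $F'_j\in K_N(X'_k)$ such that $\theta':=\frac1p\sum_j\Theta(F'_j)$ satisfies
\[
\|\theta'-\theta_{X_k}\|\le\sqrt{2/p}+o(1).
\]
In particular $\|\theta_{X'_k}\|\le\|\theta_{X_k}\|+\sqrt{2/p}+o(1)$, and the same holds with $X_k$ and $X_k'$ exchanged. Now \eqref{eq:min} for $X'_k$ gives $\|\theta'-\theta_{X'_k}\|^2\le8/\sqrt p+o(1)$. Since $p$ is arbitrary, the lemma follows.
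\end{proof}

\subsection{Pieces of the minimizer}

The operator $T:=\int\hat F\otimes\hat F\,dm$ on $H$ is nonnegative, and $\tr T\le b^2$. For $i\in\N$, put
\[
\psi_i(t):=\min\{1,(it-1)_+\},\qquad n=n_{N,i}:=\lceil ib^2\rceil.
\]
The rank of $\psi_i(T)$ is at most $n$. So we can choose a linear map $J\colon\R^n\to H$ with $JJ^*=\psi_i(T)$. It has norm $\le1$ and is unique up to right multiplication by $O(n)$.

Let $B_{N,i}\subset\R^n$ be the closed Euclidean ball of radius $b+1$ about $0$. A \emph{label} is a triple $\kappa=(N,i,c)$ with $c\in B_{N,i}$. Put
\[
\chi_\kappa(F):=(1-i|c-J^*\hat F|)_+,\qquad w_\kappa:=\int\chi_\kappa\,dm .
\]
If $w_\kappa>0$, we define the \emph{piece} $m_\kappa:=\chi_\kappa m/w_\kappa$ and
\[
v_\kappa:=\sup_{y\in H,\ \|y\|\le1}\Var_{m_\kappa}\langle\hat F,y\rangle .
\]
On the support of $m_\kappa$ we have
\begin{equation}\label{eq:piece}
\|\psi_i(T)\hat F-Jc\|\le1/i .
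\end{equation}

\begin{lem}\label{lem:reg}
For any $N$ and $\tau>0$, there are $I\in\N$ and $\underline w>0$ with the following property. For every mm-space $X$ and every $F_0\in K_N(X)$, some label $\kappa=(N,i,c)$ satisfies
\[
i\le I,\qquad w_\kappa\ge\underline w,\qquad v_\kappa\le\tau,\qquad m_\kappa(A(F_0))\ge\eta/4 .
\]
\end{lem}

\begin{proof}
Put $\ep:=\eta\tau/36$ and
\[
\omega_i:=\frac{\eta}{2\,\mathrm{vol}(B_{N,i})}\int_{\R^{n_{N,i}}}(1-i|c|)_+\,dc .
\]
Choose $i_1<i_2<\cdots$, independently of $X$, with $1/i_1\le\sqrt\tau/3$ and $2/(i_{k+1}\omega_{i_k})\le\tau/9$. Let $R_k:=(\psi_{i_{k+1}}-\psi_{i_k})(T)$. Since $\psi_i$ increases with $i$,
\[
\sum_k\int\|R_k\hat F\|^2dm=\sum_k\tr(TR_k^2)\le b^2 .
\]
Hence some $k\le\lceil b^2/\ep\rceil$ has $\int\|R_k\hat F\|^2dm\le\ep$. Write $i=i_k$ and $i'=i_{k+1}$. The function
\[
\varphi(F):=1_{A(F_0)}(F)-\frac\eta4-\frac{\eta}{4\ep}\|R_k\hat F\|^2
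\]
is at most $1$, and $\int\varphi\,dm\ge\eta/2$ by Lemma \ref{lem:cover}. Averaging over $c\in B_{N,i}$, we find $\kappa=(N,i,c)$ with $\int\chi_\kappa\varphi\,dm\ge\omega_i$. Thus $w_\kappa\ge\omega_i$ and $\int\varphi\,dm_\kappa>0$. The latter gives $m_\kappa(A(F_0))\ge\eta/4$ and $\int\|R_k\hat F\|^2dm_\kappa\le\tau/9$.

Let $\|y\|\le1$, and decompose
\[
\hat F=\psi_i(T)\hat F+R_k\hat F+(1-\psi_{i'}(T))\hat F .
\]
Under $m_\kappa$, the inner product of $y$ with each summand has standard deviation at most $\sqrt\tau/3$. For the first this follows from \eqref{eq:piece}, and for the second from the bound just proved. For the third, the second moment is at most
\[
w_\kappa^{-1}\|T(1-\psi_{i'}(T))^2\|\le2/(i'\omega_i)\le\tau/9 .
\]
Therefore $v_\kappa\le\tau$. As $i$ ranges over a finite set independent of $X$ and $F_0$, the proof is complete.
\end{proof}

\subsection{The map $\alpha$}

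For $x\in X$ and a label $\kappa$, define
\[
(f_\kappa(x),p_\kappa(x)):=\int\hat F(x)\chi_\kappa\,dm\in\R^N\times\R^S,
\]
\[
q_\kappa:=\Bigl\|w_\kappa\int\hat F^{\otimes2}\chi_\kappa\,dm-\Bigl(\int\hat F\chi_\kappa\,dm\Bigr)^{\otimes2}\Bigr\|_{\mathrm{op}} .
\]
The entries of $p_\kappa(x)$ add up to $w_\kappa$, and $q_\kappa=w_\kappa^2v_\kappa$ when $w_\kappa>0$.

For fixed $(N,i)$, the maps $c\mapsto(f_\kappa(x),p_\kappa(x),q_\kappa)$ on $B_{N,i}$ are uniformly bounded and uniformly Lipschitz as $X$, $x$ and $J$ vary. Let $\Lambda_{N,i}$ be the uniform closure of the set of all these maps. It is compact, and $O(n_{N,i})$ acts on it by rotating $c$. Put
\[
\Lambda:=\prod_{N,i}\Lambda_{N,i},\qquad G:=\prod_{N,i}O(n_{N,i}),\qquad \cY:=\Prob(\Lambda)/G .
\]
By Lemma \ref{lem:orbit}, $\cY$ is a compact AR. We write $f_\kappa(\lambda)$, $p_\kappa(\lambda)$, $q_\kappa(\lambda)$ for the coordinates of $\lambda\in\Lambda$, and $w_\kappa(\lambda)$ for the sum of the entries of $p_\kappa(\lambda)$. On all of $\Lambda$, we have $\|f_\kappa\|_\infty\le Nw_\kappa$, and the entries of $p_\kappa$ are at least $\gamma_Nw_\kappa\ge0$.

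The construction gives a continuous map $\xi_X\colon X\to\Lambda$. Changing the maps $J$ changes $\xi_X$ by an element of $G$. So
\[
\alpha(X):=[(\xi_X)_*\mu_X]\in\cY
\]
is well defined.

\begin{prop}\label{prop:alpha}
The map $\alpha$ extends to a continuous map $\Pi\to\cY$.
\end{prop}

\begin{proof}
We show that $\alpha$ is uniformly continuous for $\rho$. Let $\rho(X_k,X'_k)\to0$, take the couplings $\Omega_k$ of Lemma \ref{lem:stable}, and fix $(N,i)$. Primes refer to $X'_k$.

For each $r$, the $r$-th moments of $m_k$ and $m_k'$ differ by $o(1)$ in norm. In particular $\|T_k-T'_k\|\to0$, and hence $\|\psi_i(T_k)-\psi_i(T'_k)\|\to0$. The ranges of these two operators lie in a subspace of dimension $\le2n$. On the compact space $\{J\colon\R^n\to\R^{2n}\mid\|J\|\le1\}/O(n)$, the map $J\mapsto JJ^*$ is a continuous injection, so its inverse is uniformly continuous. We may therefore choose $J_k$ and $J'_k$ with $\|J_k-J'_k\|\to0$.

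For a polynomial $P$ on $\R^n$ and $r=0,1,2$, we have
\[
\Bigl\|\int P(J_k^*\hat F)\hat F^{\otimes r}\,d(m_k-m'_k)\Bigr\|\to0,
\]
because this tensor is obtained by contracting differences of moments with bounded vectors. By uniform approximation, the same holds for $P=(1-i|c-\cdot\,|)_+$. Replacing $J_k$ by $J'_k$ in the integral against $m'_k$ costs $o(1)$.

Thus, for each $c$, the $\kappa$-coordinates of $\xi_{X_k}$ and $\xi_{X'_k}$ differ by $o(1)$ in $L^2(\Omega_k)$. These coordinates are uniformly Lipschitz in $c$, and $(N,i)$ is arbitrary. Hence the distance in $\Lambda$ between $\xi_{X_k}$ and $\xi_{X'_k}$ tends to $0$ in probability. So the distance between $\alpha(X_k)$ and $\alpha(X'_k)$ tends to $0$.
\end{proof}

\section{Absolute retract property}

In this section we construct approximate inverses of $\alpha$ and prove Theorem \ref{thm:AR}. For $M\le N$, we regard $K_M(X)$ as a subset of $K_N(X)$ by adding zero coordinates.

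\subsection{Reconstruction of mm-spaces}

\begin{prop}\label{prop:flat}
There is a continuous map $\beta\colon\cY\times[1,\infty)\to(\X,\square)$ with $\diam\beta(y,s)\le2s$ such that
\[
h(X,s):=\beta(\alpha(X),s),\qquad h(X,\infty):=X
\]
is continuous on $\X\times[1,\infty]$ for each of the two topologies.
\end{prop}

\begin{proof}
Define a pseudo-metric on $\Lambda$ by
\begin{multline*}
d_s(\lambda,\lambda'):=\sup_{\kappa=(N,i,c)}\min\{1,(s-N-i)_+\}\\
\times\Bigl\|\frac{f_\kappa(\lambda)}{\max\{w_\kappa(\lambda),1/s\}}-\frac{f_\kappa(\lambda')}{\max\{w_\kappa(\lambda'),1/s\}}\Bigr\|_\infty .
\end{multline*}
It is $G$-invariant, at most $2s$, and continuous in $(\lambda,\lambda',s)$. Put $\beta([\nu],s):=(\Lambda,d_s,\nu)$. Two nearby measures on $\Lambda$ have a coupling that is mostly concentrated near the diagonal, so $\beta$ is $\square$-continuous.

On $X$, the number $w_\kappa$ is constant and $f_\kappa$ is $w_\kappa$-Lipschitz. Hence $\xi_X^*d_s$ is nondecreasing in $s$ and at most $d_X$. That is,
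\begin{equation}\label{eq:mono}
h(X,s)\prec h(X,s')\prec X\qquad(s\le s').
\end{equation}
We claim that the pyramid $\cP\subset\cP_X$ generated by the spaces $h(X,s)$, $s<\infty$, equals $\cP_X$.

Let $F_0\in K_M(X)$ and $N\ge M$. By Lemma \ref{lem:cover}, there is $F\in A(F_0)\cap\supp m$. By \eqref{eq:cell}, the laws of $F$ and $F_0$ are $2\ep_N$-close. The label $\kappa=(N,i,J^*\hat F)$ has $w_\kappa>0$. For large $s$, the barycenter $f_\kappa/w_\kappa$ of $m_\kappa$ is $1$-Lipschitz for $\xi_X^*d_s$, so its law belongs to $\cM_N(\cP)$.

The compact set $\{\hat F'\mid F'\in\supp m\}$ is orthogonal to $\ker T$. So $\psi_i(T)$ converges to the identity uniformly on this set as $i\to\infty$. By \eqref{eq:piece}, the support of $m_\kappa$ then shrinks to $F$. Hence $F_*\mu_X\in\cM_N(\cP)$. Projecting to $C_M$ and letting $N\to\infty$, we get $(F_0)_*\mu_X\in\cM_M(\cP)$. This proves the claim.

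It remains to check continuity at $s=\infty$. Let $X_k$ concentrate to $X$, let $s_k\to\infty$, and put $Y_k:=h(X_k,s_k)$. By \eqref{eq:mono}, any limit point $\cP'$ of $Y_k$ in $\Pi$ satisfies $\cP_{h(X,s)}\subset\cP'\subset\cP_X$ for all $s$. By the claim $\cP'=\cP_X$, so $Y_k$ concentrates to $X$. If $X_k$ $\square$-converges to $X$, then $\{Y_k\}$ is also $\square$-precompact by (F3), and so $Y_k$ $\square$-converges to $X$.
\end{proof}

\subsection{Reconstruction of pyramids}

The bound in the next lemma does not depend on $k$, and this is essential.

\begin{lem}\label{lem:mart}
Let $S_1,\dots,S_k$ be finite sets. Let $P_1,\dots,P_k$ be independent random elements of the spaces $L^2(X;\R^{S_l})$ whose values $P_l(x)$ are probability vectors. Suppose that all entries of $\bar P_l:=\E P_l$ are at least $c_l>0$, and that $\Var\langle P_l,y\rangle\le\delta c_l\|y\|^2$ for all $y$. For $\varphi\colon\prod_lS_l\to[-1,1]$, put
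\[
\mathcal I(P_1,\dots,P_k):=\int_X\sum_{a}\varphi(a)\prod_lP_l(x)_{a_l}\,d\mu_X(x).
\]
Then $\E\,|\mathcal I(P_1,\dots,P_k)-\mathcal I(\bar P_1,\dots,\bar P_k)|^2\le\delta$.
\end{lem}

\begin{proof}
For fixed $x$, give $a=(a_1,\dots,a_k)$ the law $\bigotimes_l\bar P_l(x)$, and write $\E_x$ for the corresponding expectation. Let $\Delta_l(x;a_1,\dots,a_l)$ be the martingale differences of $\varphi(a)$. Then $\sum_l\E_x\Delta_l^2\le1$.

The sequence $\mathcal I_l:=\mathcal I(P_1,\dots,P_l,\bar P_{l+1},\dots,\bar P_k)$ is a martingale. The entries of $P_l(x)-\bar P_l(x)$ add up to $0$, so $\mathcal I_l-\mathcal I_{l-1}=\langle P_l-\bar P_l,y_l\rangle$, where
\[
y_l(x)_{a_l}:=\sum_{a_1,\dots,a_{l-1}}\Delta_l(x;a_1,\dots,a_l)\prod_{j<l}P_j(x)_{a_j}.
\]
The vector $y_l$ is independent of $P_l$. By Jensen's inequality and independence,
\[
c_l\,\E|y_l(x)|^2\le\sum_{a_l}\bar P_l(x)_{a_l}\,\E\bigl[y_l(x)_{a_l}^2\bigr]\le\E_x\Delta_l^2 .
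\]
Hence $\E|\mathcal I_l-\mathcal I_{l-1}|^2\le\delta\int\E_x\Delta_l^2\,d\mu_X$. Summing over $l$ gives the result.
\end{proof}

\begin{prop}\label{prop:sharp}
There is a continuous map $\beta'\colon\cY\times[1,\infty)\to\Pi$ such that all members of $\beta'(y,s)$ have diameter $\le2s+2$ and
\[
\lim_{s\to\infty}\ \sup_{\cP\in\Pi}\rho\bigl(\beta'(\alpha(\cP),s),\cP\bigr)=0 .
\]
\end{prop}

\begin{proof}
\emph{Construction.} For each $N$, choose $\tau_N>0$ with
\begin{equation}\label{eq:tau}
\tau_N\le\gamma_N/N,\qquad |S|\sqrt{4\tau_N/\eta_N}\le1/N,
\end{equation}
and let $I_N$ and $\underline w_N$ be given by Lemma \ref{lem:reg}. Take a continuous function $t_N(w,q,s)\in[0,1]$ such that
\begin{itemize}
\item $t_N=1$ if $|s-N|\le1/2$, $w\ge\underline w_N$ and $q\le\tau_Nw^2$;
\item $t_N=0$ if $|s-N|\ge1$, or $w\le\underline w_N/2$, or $q\ge2\tau_Nw^2$.
\end{itemize}
Choose points $o_0,\dots,o_{|S|}\in C_N$ such that the $a$-th cell contains $o_{a-1}$ and $o_a$. For a probability vector $p$ with entries $\ge\gamma_N$, let $\Xi(p,\cdot)\colon[0,1]\to C_N$ be the piecewise affine map sending $p_1+\dots+p_a$ to $o_a$ for $0\le a\le|S|$. The map $\Xi$ is continuous, and $\Xi(p,\cdot)$ sends the $a$-th subinterval, of length $p_a$, into the $a$-th cell.

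For a label $\kappa=(N,i,c)$ with $i\le I_N$, put
\[
z_\kappa(\lambda,s,u):=t_N(w_\kappa(\lambda),q_\kappa(\lambda),s)\ \Xi\bigl(p_\kappa(\lambda)/w_\kappa(\lambda),u\bigr),
\]
with the value $0$ when the first factor vanishes.

Let $\nu\in\Prob(\Lambda)$, and let $\kappa_1,\dots,\kappa_k$ be such labels, with repetitions allowed. Take independent random variables $\lambda,U_1,\dots,U_k$, where $\lambda$ has law $\nu$ and each $U_l$ is uniform on $[0,1]$. The law of
\[
z:=\bigl(z_{\kappa_l}(\lambda,s,U_l)\bigr)_{l=1}^k\in\prod_l\R^{N_l},
\]
with the sup norm, is an mm-space of diameter $\le2s+2$. These spaces form a directed family, which depends only on $s$ and the $G$-orbit of $\nu$. Let $\beta'([\nu],s)$ be the pyramid it generates. By (F2) and McShane's extension theorem, its $\cM_M$ is the closure of the set of laws of $\Gamma(z)$, where $\Gamma\colon\prod_l\R^{N_l}\to C_M$ is $1$-Lipschitz.

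\emph{Continuity.} For $s$ in a bounded interval, only a compact set of labels contributes. So the functions $z_\kappa$ are uniformly equicontinuous. Given $\ep>0$ and sufficiently close pairs $(\nu,s)$ and $(\nu',s')$, couple $\lambda$ with $\lambda'$ and use the same variables $U_l$. Then $\|z-z'\|_\infty\le\ep$ with probability $\ge1-\ep$, whatever the labels and their number. Hence all the sets $\cM_M$ are $\ep$-close, and $\beta'$ is continuous.

By density, it remains to compare $\cM_M(X)$ with $\cM_M(\beta'(\alpha(X),s))$ for fixed $M$ and large $s$, uniformly in $X\in\X$. We take $\lambda=\xi_X(x)$, with $x$ distributed by $\mu_X$. The factor $t_l$ in $z_{\kappa_l}$ is then a constant.

\emph{No observable is lost.} Let $F_0\in K_M(X)$, and take $N\ge M$ with $|s-N|\le1/2$. The label $\kappa$ given by Lemma \ref{lem:reg} has factor $t_N=1$. So $z_\kappa$ lies in a random cell with distribution $\bar\ell:=\int\ell\,dm_\kappa$.

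Each entry of $\ell(F)$ is the inner product of $\hat F$ with a unit vector, and so has variance $\le\tau_N$ under $m_\kappa$. Since $m_\kappa(A(F_0))\ge\eta_N/4$, the average of $\|\ell(F)-\bar\ell\|_1$ over $A(F_0)$ is at most $1/N$ by \eqref{eq:tau}. Thus $\|\bar\ell-\ell(F_0)\|_1\le2/N$. By \eqref{eq:cell}, the projection of $z_\kappa$ to $C_M$ has a law within $\ep_N$ of $(F_0)_*\mu_X$.

\emph{No observable is created.} Fix $\ep>0$. Choose continuous functions $\varphi_1,\dots,\varphi_R\colon C_M\to[-1,1]$ and $\ep'>0$ such that two probability measures are $\ep$-close whenever their integrals of each $\varphi_r$ differ by at most $\ep'$. Assume $\delta:=2/(s-1)\le\ep'^2/R$.

Consider any labels $\kappa_1,\dots,\kappa_k$ and any $\Gamma$ as above. We may discard the labels with $t_l=0$. The others satisfy $1/N_l\le\delta/2$ and $v_{\kappa_l}\le2\tau_{N_l}\le\delta\gamma_{N_l}$.

For a sequence of cells $a=(a_l)$ with centers $y_l$, put $\Gamma_0(a):=\Gamma((t_ly_l)_l)$. Moving each $y_l$ within its cell changes this value by at most $\delta$. Therefore $\Gamma(z)$ is within $\delta$ of $\Gamma_0(a)$, where, given $x$, the cells $a_l$ are independent with distributions $\int\Phi(F(x))\,dm_{\kappa_l}(F)$.

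Draw $F_l$ from $m_{\kappa_l}$ independently. Apply Lemma \ref{lem:mart} with $P_l=\Phi\circ F_l$ and $c_l=\gamma_{N_l}$ to each $\varphi_r\circ\Gamma_0$. The sum of the $R$ squared errors has expectation $\le R\delta\le\ep'^2$. So there are fixed maps $F_l\in K_{N_l}(X)$ such that the law of $\Gamma_0(a)$ moves by at most $\ep$ when the conditional distributions of the $a_l$ are replaced by $\Phi(F_l(x))$.

By the definition of $\Phi$, the law of $\Gamma(z)$ is then within $\ep+2\delta$ of the law of
\[
\Psi(x,g):=\Gamma\Bigl(\bigl(t_l\pr_{N_l}(F_l(x)+g_l/N_l)\bigr)_l\Bigr),
\]
where $g=(g_l)$ is a standard Gaussian vector independent of $x$. The map $\Psi$ is $1$-Lipschitz in $x$ and $\delta$-Lipschitz in $g$. Hence $\bar\Psi(x):=\E_g\Psi(x,g)$ belongs to $K_M(X)$, and the Gaussian Poincar\'e inequality gives $\E\|\Psi-\bar\Psi\|_\infty^2\le M\delta^2$.

Thus the law of $\Gamma(z)$ is within $\ep+2\delta+(M\delta^2)^{1/3}$ of $\cM_M(X)$. This bound is independent of $X$, of $\Gamma$ and of the labels, which completes the proof.
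\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AR}]
Apply Lemma \ref{lem:Hanner} to the map $\alpha$ of Proposition \ref{prop:alpha}, using Proposition \ref{prop:flat} for $\X$ and Proposition \ref{prop:sharp} for $\Pi$.
\end{proof}

\section{Topological types}

\subsection{The space of pyramids}

We use a special case of the direct sum of pyramids studied in \cite{M}. Let $\cP\in\Pi$ and $u\in[0,1]$. For bounded $X\in\cP$ and $L\ge\max\{\diam X,2\}$, consider $X\sqcup\D$ with measure $(1-u)\mu_X+u\mu_{\D}$ and with distance $L$ between the two parts. These spaces generate a pyramid $\cP\oplus_u\D$. Letting $L\to\infty$, we obtain
\begin{align}
\cM_N(\cP\oplus_u\D)&=(1-u)\cM_N(\cP)+u\cM_N(\D),\label{eq:sum1}\\
e\bigl(t(\cP\oplus_u\D)\bigr)&=(1-u)^2e(t\cP)+u^2e(t\D).\label{eq:sum2}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:Pi}]
By \eqref{eq:sum1}, the pyramid $\cP\oplus_u\D$ depends continuously on $(\cP,u)$ and equals $\cP$ at $u=0$. For $0<u<1$, it contains spaces of arbitrarily large diameter. So the two maps
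\begin{equation}\label{eq:two}
\cP\mapsto\cP\oplus_u\D,\qquad \cP\mapsto\beta'(\alpha(\cP),s)
\end{equation}
have disjoint images. They converge uniformly to the identity as $u\to0$ and $s\to\infty$. By Theorems \ref{thm:AR} and \ref{thm:char}(1), $\Pi$ is a Hilbert cube.

For $u>0$, the right-hand side of \eqref{eq:sum2} is strictly decreasing in $t$, so $\cP\oplus_u\D\notin\Fix(\Pi)$. Hence the closed set $\Fix(\Pi)$ is a $Z$-set.

By \cite[Theorem 1.4]{KNS}, $\Fix(\Pi)$ is homeomorphic to the set of non-increasing nonnegative sequences with sum $\le1$, with the weak topology of $l^2$. This set is infinite-dimensional, convex and norm compact. So it is a Hilbert cube by Keller's theorem. Finally, $Q\times\{1\}$ is a $Z$-set in $Q\times[0,1]$, and a homeomorphism between $Z$-sets of Hilbert cubes extends to the ambient cubes. See \cite{vM} for these two theorems.
\end{proof}

\subsection{Slices of the action}

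In the rest of this section, $\X$ carries either of its two topologies, and $d$ denotes $\square$ or $\conc$ accordingly. As in \cite{KNS}, we obtain homogeneous functions by integrating a monotone invariant. For $0<\ep\le1$, put
\[
\var(X):=\max_{f\in K_1(X)}\Var_{\mu_X}f,\qquad r_\ep(X):=\int_0^\infty\bigl(\var(t^{-1}X)-\ep\bigr)_+\,dt .
\]
By (F1), $\var(t^{-1}X)$ is continuous in $(X,t)$. It is at most $1$ and decreases to $0$ as $t\to\infty$. So the integrand vanishes for large $t$, locally uniformly in $(X,\ep)$, and $r_\ep(X)$ is continuous in $(X,\ep)$. Moreover, $r_\ep(tX)=tr_\ep(X)$, and $r_\ep(X)$ is non-increasing in $\ep$.

For $0<\ep<1$, put
\[
\X_\ep:=\{r_\ep>0\},\qquad \cS_\ep:=\{r_\ep=1\}.
\]
The open invariant sets $\X_\ep$ increase to $\X_*$ as $\ep\to0$. The map $X\mapsto r_\ep(X)^{-1}X$ retracts $\X_\ep$ onto $\cS_\ep$ and gives
\begin{equation}\label{eq:triv}
\X_\ep\cong\cS_\ep\times\R_+,\qquad \X_\ep/\R_+\cong\cS_\ep .
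\end{equation}

\begin{lem}\label{lem:ARs}
The spaces $\X_*$ and $\cS_\ep$ are ARs.
\end{lem}

\begin{proof}
The open sets $\X_*$ and $\X_\ep$ are ANRs. They contain $\D$, and they contain every space that dominates one of their members. So they are contracted by $X\times t\D$ with $t$ going from $0$ to $1$, followed by $tX\times\D$ with $t$ going from $1$ to $0$. Hence they are ARs, and so is the retract $\cS_\ep$.
\end{proof}

\subsection{Approximation by embeddings}

Put $Q_0:=\{a\in Q\mid a_i\to0\}$. The following is known (see \cite{DMM}), and we include the short proof.

\begin{lem}\label{lem:null}
Every separable absolute $F_{\sigma\delta}$ is homeomorphic to a closed subset of $Q_0$. For $\N\times Q$, this subset can be chosen so that its topology is that of the sup norm.
\end{lem}

\begin{proof}
Let $A=\bigcap_k\bigcup_jA_{k,j}\subset Q$, with $A_{k,j}$ nonempty, compact and increasing in $j$. Give $Q$ a metric bounded by $1$. Take a continuous $\psi\colon\R\to[0,1]$ that equals $1$ on $[1/2,1]$ and vanishes outside $[1/4,2]$. The countably many functions
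\[
2^{-k}x_k,\qquad 2^{-k}\psi\bigl(2^l\operatorname{dist}(x,A_{k,j})\bigr)\qquad(k,j\ge1,\ l\ge0)
\]
embed $Q$ in $Q$. For fixed $k$, only finitely many functions of the second kind are nonzero at $x$ if $x\in\bigcup_jA_{k,j}$. Otherwise infinitely many of them equal $2^{-k}$. So the preimage of $Q_0$ is $A$.

For $(n,x)\in\N\times Q$, take $n$ ones followed by zeros as the odd coordinates, and $(2^{-k}x_k)_k$ as the even coordinates.
\end{proof}

Let $H_i$ be the cube $\{0,1\}^{4^i}$ with the uniform measure and the Hamming distance divided by $4^i$. By the Efron--Stein inequality, a $1$-Lipschitz function on $H_i$ has variance $\le4^{-i}$. The distance from any given point tends to $1/2$ in probability as $i\to\infty$. For $a\in Q_0$, define two compact mm-spaces of diameter $\le1$ by
\[
W(a):=\prod_{i\ge1}a_iH_i,\qquad V(a):=\tfrac12\D\times\prod_{i\ge1}\tfrac12 3^{-i}(1+a_i)\D .
\]
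The nonzero distances in $V(a)$ form the strictly decreasing sequence $1$, $3^{-1}(1+a_1)$, $3^{-2}(1+a_2),\dots$. So $V(a)$, even up to scaling, determines $a$.

Let $\cW$ be an open subset of $\X$ or of some $\cS_\ep$. There are an open set $O\subset\X$ containing $\cW$ and a continuous function $t\colon O\to[1/2,2]$ such that $R(X):=t(X)X$ retracts $O$ onto $\cW$. We take $t=1$ in the first case and $t=1/r_\ep$ in the second.

\begin{prop}\label{prop:emb}
Let $A=\N\times Q$ in the case of the box topology, and let $A$ be any separable absolute $F_{\sigma\delta}$ in the case of the concentration topology. Then every continuous map $f\colon A\to\cW$ can be approximated by $Z$-embeddings.
\end{prop}

\begin{proof}
Regard $A$ as a closed subset of $Q_0$ as in Lemma \ref{lem:null}. Given an open cover of $\cW$, choose a continuous $\delta\colon\cW\to(0,1/10)$ such that, for each $X\in\cW$, the ball of radius $5\delta(X)$ about $X$ in $\X$ lies in $O$ and is mapped by $R$ into a member of the cover. By Proposition \ref{prop:flat} and a partition of unity, there is a continuous $s\colon\cW\to[1,\infty)$ with $d(h(X,s(X)),X)<\delta(X)$.

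For $a\in A$, write $\delta=\delta(f(a))$ and $s=s(f(a))$. Let
\[
\iota_0(a):=h(f(a),s)\sqcup V(a)\sqcup W(a),
\]
where the three parts have masses $1-3\delta$, $\delta$, $2\delta$, and points of different parts are at distance $3s$. Then $d(\iota_0(a),f(a))\le4\delta$. So $\iota:=R\circ\iota_0$ is defined and is close to $f$ with respect to the cover.

\emph{Continuity.} The first two parts are $\square$-continuous in $a$. The third is $\square$-continuous for the sup norm of $a$, which settles the box case. In the concentration case, replace $W(a)$ by the product of its first $l$ factors. This gives a $\square$-continuous map $\iota_l$. By the Efron--Stein inequality, averaging over the omitted factors changes a $1$-Lipschitz function on $\iota_0(a)$ by at most $2^{-l}$ in $L^2$, and the result is $1$-Lipschitz on $\iota_l(a)$. Hence $\iota_l\to\iota_0$ uniformly in $\conc$.

\emph{Injectivity.} The three parts of $\iota(a)$ are the classes of the relation ``the distance is less than the diameter''. The lightest part is a rescaled copy of $V(a)$, which determines $a$.

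\emph{Properness.} Suppose $\iota(a^k)\to X\in\cW$. Along a subsequence, $a^k\to a\in Q$, $\delta(f(a^k))\to\delta_\infty$, and $\iota_0(a^k)\to X'$, where $X'$ is a rescaling of $X$.

If $\delta_\infty=0$, then $f(a^k)\to X'$. Here $X'=X$: this is clear if $t=1$, and in the case of a slice it follows from $r_\ep(X')=1=r_\ep(X)$. Then $\delta_\infty=\delta(X)>0$, a contradiction. So $\delta_\infty>0$.

Let $Y_i$ consist of $a_iH_i$, with mass $2\delta_\infty$, and one further point at distance $1$ from it. The analogous space for $a^k$ is dominated by $\iota_0(a^k)$, so $Y_i\prec X'$ by (F1). Thus $\{Y_i\}$ is $\square$-precompact. Balls of radius $1/4$ in $H_i$ have measure tending to $0$, so (F3) forces $a_i\to0$. Hence $a\in Q_0$, and $a\in A$ because $A$ is closed in $Q_0$. Therefore $\iota$ is a closed embedding.

\emph{The image is a $Z$-set.} It consists of bounded spaces. Fix an unbounded mm-space $Y$. Any continuous $\varphi\colon Q\to\cW$ is the uniform limit, as $u\to0+$, of the maps $R(\varphi(\cdot)\times uY)$, whose values are unbounded.
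\end{proof}

Theorem \ref{thm:X} is contained in the following.

\begin{thm}\label{thm:slices}
Each of $\X$, $\X_*$ and $\cS_\ep$ is homeomorphic to $l^2$ in the box topology and to $\sigma^\omega$ in the concentration topology.
\end{thm}

\begin{proof}
Let $\cW$ be one of these spaces. It is a separable AR by Theorem \ref{thm:AR} and Lemma \ref{lem:ARs}, and it is open or closed in $\X$. In the box topology it is therefore completely metrizable, and Proposition \ref{prop:emb} and Theorem \ref{thm:char}(2) apply.

For the concentration topology, two hypotheses of Theorem \ref{thm:char}(3) remain to be checked. Let $\{Y_j\}$ be $\square$-dense in $\X$. By (F3), as a subset of $\Pi$,
\[
\X=\bigcap_k\bigcup_l\Bigl\{\cP\Bigm|\min_{j\le l}\square(Y,Y_j)\le1/k\text{ for all }Y\in\cP\Bigr\}.
\]
The sets in braces are closed by (F1). So $\X$ and $\cW$ are absolute $F_{\sigma\delta}$ spaces.

Next, $\cW$ is the union of the closed sets $\cW_k:=\{X\in\cW\mid e(X)\ge1/k\}$. Take $L>4\log k$. The variance bound for $H_i$ shows that $\conc(X\times LH_i,X)\to0$ as $i\to\infty$, uniformly in $X$. So any continuous $\varphi\colon Q\to\cW$ is the uniform limit of the maps $R(\varphi(\cdot)\times LH_i)$. On their images,
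\[
e\le e\bigl(\tfrac L2H_i\bigr)\longrightarrow\exp(-L/4)<1/k .
\]
Hence each $\cW_k$ is a $Z$-set. This finishes the proof.
\end{proof}

\section{Base spaces}

\begin{proof}[Proof of Theorem \ref{thm:Sigma}]
By \eqref{eq:triv} and Theorem \ref{thm:slices}, the sets $\X_{1/k}/\R_+$, $k\ge2$, form the required sequence. Any two points lie in one of these metrizable open sets, so $\Sigma$ is Hausdorff.

To contract $\Sigma$, put $c(X,t):=\frac{t}{1-t}\,r_{1-t}(X)$ for $0\le t<1$, and define
\[
\mathcal H(X,t):=[X\times c(X,t)\D]\quad(t<1),\qquad \mathcal H(X,1):=[\D].
\]
This map $\X_*\times[0,1]\to\Sigma$ is $\R_+$-invariant, is continuous for $t<1$, and satisfies $\mathcal H(X,0)=[X]$. Let $X_k\to X\in\X_*$ and $t_k\to1$ with $t_k<1$. Choose $\ep$ with $r_\ep(X)>0$. Since $r_{1-t_k}\ge r_\ep$ for large $k$, we have $c(X_k,t_k)\to\infty$. Therefore
\[
\mathcal H(X_k,t_k)=[c(X_k,t_k)^{-1}X_k\times\D]\longrightarrow[\D].
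\]
So $\mathcal H$ is continuous. The projection $\X_*\times[0,1]\to\Sigma\times[0,1]$ is open, and thus $\mathcal H$ descends to a contraction of $\Sigma$.
\end{proof}

Put $\cB:=\Pi_*/\R_+$. We call two points of $\cB$ \emph{inseparable}, and write $x\sim y$, if they have no disjoint neighborhoods. Continuous maps preserve this relation.

\begin{lem}\label{lem:config}
There are distinct points $x,x'\in\cB$ and connected sets $C\ni x$ and $C'\ni x'$ with $C\cap C'\ne\emptyset$ such that $y\sim x'$ for all $y\in C$ and $y\sim x$ for all $y\in C'$.
\end{lem}

\begin{proof}
For $a\in[0,\infty]^3$, let $\cP(a)$ be the pyramid generated by the spaces $\prod_{i=1}^3\min\{a_i,L\}\D$, $L>0$. Its $\cM_N$ depends only on the numbers $\min\{a_i,N\}$, so $\cP(a)$ is continuous in $a$. Also $t\cP(a)=\cP(ta)$. If some $a_i$ is positive and finite, then $e(t\cP(a))$ is strictly decreasing in $t$. In that case $\cP(a)$ defines a point $[a_1,a_2,a_3]\in\cB$.

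Put $x:=[1,\infty,\infty]$ and $x':=[0,0,1]$. These points differ, because only the second is represented by a pyramid with bounded diameters. Let $C:=\{[a,b,\infty]\}$ and $C':=\{[0,a,b]\}$, where $(a,b)$ runs over the square $[0,\infty]^2$ without its corners. Both sets are connected and contain $[0,1,\infty]$.

As $L\to\infty$, the point $[\min\{a,L\},\min\{b,L\},L^2]$ tends to $[a,b,\infty]$. Scaling by $L^{-2}$ shows that it also tends to $x'$. Likewise, as $\ep\to0+$, the point $[\ep,a+\sqrt\ep,b+\sqrt\ep]$ tends both to $[0,a,b]$ and to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
By \cite[Theorem 1.3]{KNS}, the bundle $\Pi_*\to\cB$ is locally trivial. Hence it is a Serre fibration. Its fiber is contractible, and so is $\Pi_*$ by Theorem \ref{thm:Pi}. Thus $\cB$ is weakly contractible.

Local triviality also gives a cover of $\Pi_*$ by invariant open sets $O$ that carry continuous $1$-homogeneous functions $r\colon O\to\R_+$. The open set $O/\R_+$ is homeomorphic to the retract $\{r=1\}$ of $O$, which is a locally compact ANR. Given two maps $Q\to\{r=1\}$, compose them with the two maps \eqref{eq:two} and rescale back into $\{r=1\}$. The images are disjoint, since boundedness of the diameters is scale invariant. By Theorem \ref{thm:char}(1), $\cB$ is locally homeomorphic to $Q$. It is not Hausdorff by Lemma \ref{lem:config}.

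We finally show that $\cB$ is not contractible. Every point has a Hausdorff open neighborhood, so points are closed. We observe the following.
\begin{itemize}
\item[$(*)$] Let $\varphi$ be a continuous map from a connected space to $\cB$. If $\varphi$ takes the value $z$ and all its values are inseparable from $z$, then $\varphi$ is constant.
\end{itemize}
Indeed, the closed set $\varphi^{-1}(z)$ equals the preimage of a Hausdorff open neighborhood of $z$.

Suppose that $(\varphi_t)_{t\in[0,1]}$ is a homotopy from the identity of $\cB$ to a constant map. With the notation of Lemma \ref{lem:config}, put
\[
\mathcal T:=\{t\in[0,1]\mid\varphi_t(x)=\varphi_t(x')\}.
\]
We have $\varphi_t(x)\sim\varphi_t(x')$ for all $t$, and $\cB$ is locally Hausdorff. So $\mathcal T$ is open.

If $t\in\mathcal T$, then all values of $\varphi_t$ on the connected set $C\cup C'$ are inseparable from $\varphi_t(x)=\varphi_t(x')$. By $(*)$, $\varphi_t$ is constant on $C\cup C'$.

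Now let $t_k\in\mathcal T$ converge to $t$. For $y\in C\cup C'$, the sequence $\varphi_{t_k}(y)=\varphi_{t_k}(x)$ converges both to $\varphi_t(y)$ and to $\varphi_t(x)$. Hence $\varphi_t(y)\sim\varphi_t(x)$. By $(*)$ again, $\varphi_t$ is constant on $C\cup C'$, and so $t\in\mathcal T$.

Thus $\mathcal T$ is open and closed. It contains $1$ but not $0$, a contradiction.
\end{proof}

\section{Further questions}

Our results are topological. They do not decide whether $\conc$ and $\rho$ are geodesic metrics, which is \cite[Question 5.5]{KNS}.

The approximations in Proposition \ref{prop:sharp} need not take values in $\X$, so they do not describe the position of $\X$ in $\Pi$.

\begin{qst}
Is there a homotopy of $\Pi$ that starts at the identity and takes values in $\X$ at all positive times?
\end{qst}

\begin{qst}
Is the completion of $(\X,\conc)$ homeomorphic to $l^2$?
\end{qst}

\end{document}
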